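# Learning to Sample Beyond the Uniqueness Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sampling from the hard-core model on graphs of maximum degree $\Delta$ is easy up to the tree uniqueness threshold and NP-hard above it. We ask whether the threshold moves when the algorithm is given, together with the graph, a training set of independent samples. This is the problem of *learning to sample*. It was known to be hard for certain Ising models of unbounded degree, by reduction from forging signatures [RV26].

We show that the threshold does not move, and we determine how many samples are needed to undo the worst-case hardness. For antiferromagnetic two-spin systems in the non-uniqueness regime on $N$-vertex graphs, we prove the following.

1. The problem is complete for learning to sample from arbitrary efficiently computable unnormalized densities. It is hard with any polynomial number of samples if exponentially secure one-way functions exist.
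2. With $N^{1-\delta}$ samples, the problem is hard unless $\mathsf{NP}\subseteq\mathsf{P/poly}$.
3. With $O(N)$ samples, the problem is easy if $\Sigma_2^p$ is easy on average. So the exponent in the second result cannot be improved without deriving average-case hardness of $\Sigma_2^p$ from worst-case hardness of $\mathsf{NP}$.

## 1 Introduction

### 1.1 Learning to Sample

We consider distributions that are specified up to a normalizing constant.

**Definition 1.1.** A *model family* is a polynomial-time computable function $w(g,x)\in\mathbb Z_{\ge0}$. Here $g$ is a binary description, and $x$ ranges over the strings of a length determined by $g$ and polynomial in $|g|$. We write $Z_g=\sum_x w(g,x)$ and, when $Z_g>0$, $\mu_g(x)=w(g,x)/Z_g$.

For example, $g$ may be a Boolean circuit $C$ with $w(C,x)=C(x)$. Then $\mu_C$ is uniform on the solution set $S_C=C^{-1}(1)$.

**Definition 1.2.** A *learner* receives $g$ and independent samples from $\mu_g$. It outputs a circuit that maps fair random bits to some distribution $\hat\mu$. The learner has *error* $\varepsilon$ if
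$$\mathbb E\,[d_{\rm TV}(\hat\mu,\mu_g)]\le\varepsilon\qquad\text{for every } g .$$
It is *efficient* if it achieves any requested error $\varepsilon$ in time $\mathrm{poly}(|g|,1/\varepsilon)$. A *non-uniform* learner also receives polynomially long advice that depends only on $|g|$ and $\varepsilon$.

The distance is measured after the training set is fixed, so repeating the training samples is not enough.

**Sampling without data.** A two-spin system with parameters $(\beta,\gamma,\lambda)$ on a graph $H$ gives $\sigma\in\{0,1\}^{V(H)}$ probability
$$\mu_H(\sigma)\propto\beta^{\#\{00\text{-edges}\}}\,\gamma^{\#\{11\text{-edges}\}}\,\lambda^{|\sigma|}.$$
The hard-core model is the case $(\beta,\gamma)=(1,0)$. On graphs of maximum degree $\Delta$, it can be sampled in polynomial time when $\lambda\le\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$ [Wei06, CCYZ24]. For $\lambda>\lambda_c(\Delta)$ it cannot, unless $\mathsf{NP}=\mathsf{RP}$ [Sly10, SS14, GŠV16].

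**Sampling with data.** These hardness proofs say nothing about learners. In the hard instances a single sample reveals a maximum cut of the encoded graph, which is the information that the reduction seeks. Samples can also remove real obstacles: a Markov chain started from them can mix rapidly on a multimodal distribution [KLV25, HMRW24]. The strongest negative result for learners who know the model is due to Risteski and Vuong.

**Theorem 1.3** ([RV26], informal). *Assume that the computational Diffie–Hellman problem is hard. For every $\zeta>1$, there is a family of bounded-width Ising models, with interaction matrices satisfying $\lambda_{\max}-\lambda_{\min}\le\zeta$, that has no efficient learner.*

### 1.2 Bounded-Degree Spin Systems and Our Results

The models in Theorem 1.3 have unbounded degree, and their hardness comes from signature schemes. This leaves two questions. Where is the threshold on bounded-degree graphs? And can hardness be based on $\mathsf{NP}$-hardness, as it can without data?

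Call $(\beta,\gamma,\lambda,\Delta)$ *non-unique* if the following hold:

- $\Delta\ge3$, and $\beta,\gamma,\lambda$ are rational with $\lambda>0$ and $\beta\gamma<1$;
- either $\beta,\gamma>0$ or $(\beta,\gamma)=(1,0)$;
- the system has more than one Gibbs measure on the infinite $\Delta$-regular tree.

We fix such a tuple for the rest of the paper. *The spin system* means the resulting model family on graphs of maximum degree $\Delta$, with denominators cleared. Our first result is that this family is as hard as any other.

**Theorem 1.4.** *If the spin system has an efficient non-uniform learner, then so does every model family.*

Our next two results are lower bounds. Both apply to non-uniform learners.

**Theorem 1.5.** *Fix $\delta,\varepsilon\in(0,1)$. If a polynomial-time learner for the spin system has error $\varepsilon$ and uses at most $N^{1-\delta}$ samples on $N$-vertex graphs, then $\mathsf{NP}\subseteq\mathsf{P/poly}$.*

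**Theorem 1.6.**

1. *If the spin system has an efficient learner, then every polynomial-time function on $n$-bit inputs can be inverted on a uniformly random input, with probability at least $0.9$, by circuits of size $2^{O(n/\log n)}$.*
2. *Suppose some unique signature scheme is secure against random-message attacks by polynomial-size circuits. Then no polynomial-time learner for the spin system has error bounded away from $1$.*

In particular, if either exponentially secure one-way functions or unique signatures exist, then **the hard-core model has an efficient learner if and only if $\lambda\le\lambda_c(\Delta)$.**

Our last result explains why Theorem 1.5 stops at linearly many samples. The hypothesis $\mathsf{Dist}\Sigma_2^p\subseteq\mathsf{AvgBPP}$ says that every $\Sigma_2^p$ language has an errorless heuristic on every polynomial-time samplable distribution. It is the $\Sigma_2^p$ version of Impagliazzo's Heuristica [Imp95].

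**Theorem 1.7.** *If $\mathsf{Dist}\Sigma_2^p\subseteq\mathsf{AvgBPP}$, then every model family has an efficient learner that uses*
$$O\!\left(\frac{|g|}{\varepsilon\log|g|}\right)$$
*samples. For the spin system, where $|g|=O(N\log N)$, this is $O(N/\varepsilon)$ samples.*

The learner is uniform and works for every $g$, although the hypothesis concerns only average-case complexity.

**Remark 1.8.** Extending Theorem 1.5 to $O(N)$ samples would prove that $\mathsf{NP}\not\subseteq\mathsf{P/poly}$ implies $\mathsf{Dist}\Sigma_2^p\not\subseteq\mathsf{AvgBPP}$. Worst-case to average-case implications of this kind are a long-standing open problem, with relativization barriers [HN21]. We do not know whether polynomially secure one-way functions suffice in Theorem 1.6, or whether $\Sigma_2^p$ can be replaced by $\mathsf{NP}$ in Theorem 1.7.

### 1.3 Related Work in Sampling

Learning a generator was formalized by Kearns et al. [KMR+94], and the present name is from [MMS21]. De, Diakonikolas, and Servedio [DDS15] proved hardness of learning to sample satisfying assignments from unique signatures; see also the recent work [KLZ26]. The second part of Theorem 1.6 is their argument combined with our embedding. To our knowledge, the first part is the first hardness result for known models from an unstructured, symmetric-key assumption.

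The closest work is [RV26]. We follow its plan of encoding a circuit in the phases of weakly coupled gadgets, and of using rejection sampling to simulate training samples with negligible error. Its gadgets are dense graphs with adjustable edge weights, whose conditional marginals can be approximated directly. We must use Sly's sparse gadgets [Sly10] with fixed edge weights. We obtain weak couplings from paths of logarithmic length, and these let us use the gadgets as black boxes.

Blanc, Koch, Strassle, and Tan [BKST25] derived time–sample tradeoffs for PAC learning from $\mathsf{NP}$-hardness. Theorem 1.5 is in a similar spirit. Its last step is a covering argument of the type used in [Ko83, FS11].

### 1.4 Related Work in Average-Case Complexity

Hirahara and Nanashima showed that average-case easiness of $\mathsf{NP}$ yields worst-case learning algorithms, both for classification on samplable distributions [HN21] and for learning samplable distributions [HN25]. Those results assume that the target has a small sampler. A Gibbs distribution need not have one, and in Theorem 1.7 its existence is part of the conclusion.

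Our proof uses Hirahara's method of applying an errorless heuristic to random parities of a witness [Hir21]. It also uses online-to-batch conversion [Lit89] and sampling by hashing [JVV86, BGP00]. The bound $2^{O(n/\log n)}$ in Theorem 1.6 arises as it does in [Hir21], from iterating a polynomial loss $\Theta(\log n)$ times.

## 2 Embedding Circuits in Spin Systems

Logarithms are base $2$, and $\ln$ is the natural logarithm. We ignore the exponentially small errors caused by simulating non-dyadic probabilities with fair coins.

### 2.1 Phase Gadgets

We need one result about the non-uniqueness regime. It goes back to [Sly10, GŠV16]. The balanced form below is from Cai et al. [CGG+16, Definitions 6 and 7, Lemmas 8 and 9].

**Theorem 2.1.** *There are constants $0<q^-<q^+<1$ with the following property. For every $t$ and $\eta>0$, there are*

- *a graph $G$ with $\mathrm{poly}(t,1/\eta)$ vertices and maximum degree at most $\Delta$,*
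- *disjoint sets $T^+,T^-$ of $t$ terminals each, all of degree at most $\Delta-1$, and*
- *a phase map $Y:\{0,1\}^{V(G)}\to\{\pm1\}$,*

*such that for each $y\in\{\pm1\}$ and each assignment $\tau$ to $T=T^+\cup T^-$,*
$$\mu_G(Y=y)=\tfrac12(1\pm\eta),\qquad \mu_G(\sigma_T=\tau\mid Y=y)=(1\pm\eta)\,Q^y(\tau).$$
*Here $Q^y$ is the product measure with marginals $q^{y}$ on $T^+$ and $q^{-y}$ on $T^-$.*

### 2.2 The Embedding Lemma

A reduction between learning problems must translate in both directions. It must decode the learner's output, and it must produce the learner's training set. The second translation has to be very accurate, since the number of samples may be any polynomial in the size of the graph.

Circuits consist of AND and NOT gates. A *wire* is an input or the output of a gate.

**Lemma 2.2.** *For every sufficiently large $k$ there is an integer $N_0$, with $k\le N_0\le\mathrm{poly}(k)$, such that the following holds. Every satisfiable circuit $C$ with at most $k$ wires has an associated graph $H=H(C)$, with $N_0$ vertices and maximum degree at most $\Delta$, and procedures $\mathrm{Dec}$ and $\mathrm{Lift}$ with these properties.*

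1. *$\mathrm{Dec}$ maps configurations of $H$ to $S_C\cup\{\bot\}$. We have $\mu_H(\mathrm{Dec}=\bot)\le2^{-k}$, and $\mu_H(\mathrm{Dec}=x)=(1\pm1/k)/|S_C|$ for each $x\in S_C$.*
2. *On input $x\in S_C$, $\mathrm{Lift}$ either fails or outputs a configuration of $H$. It succeeds with probability at least $1/4$. If $x$ is uniform on a nonempty set $S'\subseteq S_C$, then the output conditioned on success is within total variation distance $2^{-k}$ of $\mu_H(\,\cdot\mid\mathrm{Dec}\in S')$.*

*The graph and both procedures are computable from $C$ in time $\mathrm{poly}(k)$, given advice that depends only on $k$. Each call to $\mathrm{Lift}$ also uses an independent random string of length $\mathrm{poly}(k)$, whose distribution depends only on $k$.*

The proof is in Appendix A. The random strings are samples from a gadget, and we do not need to generate them efficiently. Note that $O(m+k)$ calls to $\mathrm{Lift}$ produce $m$ successes, except with probability $2^{-k}$.

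**Proof of Theorem 1.4.** It suffices to treat circuits. Indeed, $\mu_g$ is the first marginal of the uniform distribution on $\{(x,j):0\le j<w(g,x)\}$, and a sample $x$ can be extended by choosing $j$ uniformly.

Given $C$ and $\varepsilon$, let $k$ be larger than the number of wires and than a large constant times $1/\varepsilon$. The assumed learner needs $m=\mathrm{poly}(k)$ samples from $\mu_{H(C)}$ to reach error $\varepsilon/2$. We produce them by applying $\mathrm{Lift}$ to uniform solutions of $C$, with total error $O(m2^{-k})$. We then compose the learned circuit with $\mathrm{Dec}$. The expected error is at most $\varepsilon/2+O(1/k)+O(m2^{-k})\le3\varepsilon/4$.

It remains to remove the random strings used by $\mathrm{Lift}$. There are $2^{\mathrm{poly}(k)}$ circuits. By Hoeffding's inequality and a union bound, there is a list of $\mathrm{poly}(k)$ choices for all these strings over which the average error is at most $\varepsilon$ for every $C$. The learner receives this list as advice and picks a random entry. ∎

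## 3 Hardness of Learning to Sample

### 3.1 The Case of Sublinearly Many Samples

We place many unrelated search problems side by side, each of which reveals its solution only rarely. The training set misses most of the solutions, but a fresh sample contains some of those that were missed. The learner must therefore solve some of the problems by itself.

**Proof of Theorem 1.5.** Let $\mathcal U$ be the set of circuits of size $n$, padded to have $n$ inputs, that have exactly one solution. By the Valiant–Vazirani theorem [VV86] and $\mathsf{BPP}\subseteq\mathsf{P/poly}$, it suffices to construct a polynomial-size circuit that finds the solution of every $\varphi\in\mathcal U$.

For an integer $r\le2^n$, let $C_\varphi$ accept $(b,x,u)\in\{0,1\}\times\{0,1\}^n\times\{0,1\}^n$ in two cases:

- $b=1$, $\varphi(x)=1$ and $u=0$. We call this solution the *needle*.
- $b=0$, $x=0$ and $u<r$ as an integer. We call these $r$ solutions *decoys*.

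The number of wires is at most some $k$ with $n\le k\le \mathrm{poly}(n)$, independent of $\varphi$ and $r$. With $N_0$ from Lemma 2.2, set
$$K=N_0^{\lceil2/\delta\rceil},\qquad N=KN_0,\qquad m=\lfloor N^{1-\delta}\rfloor,\qquad r=\lceil\sqrt{Km}\,\rceil .$$
Then $K/m\ge N_0$, so $m/r\to0$ and $K/r\to\infty$. A sample from $\mu_{H(C_\varphi)}$ decodes to the needle with probability $(1\pm1/k)/(r+1)$.

Fix any distribution $\mathcal D$ on $\mathcal U$, and draw $\varphi_1,\dots,\varphi_K$ independently from it. Let $H$ be the disjoint union of the graphs $H(C_{\varphi_i})$. Run the learner on $H$ with $m$ samples, and draw $\hat\sigma\sim\hat\mu$.

Call $i$ *fresh* if component $i$ decodes to a decoy in all $m$ training samples. Each $i$ is fresh with probability $1-o(1)$. By Markov's inequality, at least $K/2$ indices are fresh with probability $1-o(1)$. In that case, with probability $1-o(1)$, a new sample from $\mu_H$ decodes to the needle in some fresh component. Hence $\hat\sigma$ does so with probability at least $1-\varepsilon-o(1)$. For some $i$, therefore,
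$$\Pr[\,i\text{ is fresh and }\hat\sigma_i\text{ decodes to the needle}\,]\ge\frac{1-\varepsilon}{2K}.$$

Now change the experiment. After drawing $\varphi_i\sim\mathcal D$, draw the training samples in component $i$ conditioned on decoding to decoys. For each value of $\varphi_i$, this divides the displayed probability by the probability that $i$ is fresh, so it can only increase it.

The conditioned samples can be simulated without knowing the solution of $\varphi_i$. We apply $\mathrm{Lift}$ to uniformly random decoys, with total error $O(m2^{-k})$. Everything else is independent of $\varphi_i$: the other circuits, their samples, and all random strings. Fixing these by averaging gives a polynomial-size circuit that solves $\varphi\sim\mathcal D$ with probability at least $(1-\varepsilon)/(3K)$.

Apply this repeatedly, taking $\mathcal D$ to be uniform on the members of $\mathcal U$ that are still unsolved. After $O(K\log|\mathcal U|)=\mathrm{poly}(n)$ rounds, none remain. Running all the resulting circuits and checking their answers solves every $\varphi\in\mathcal U$. ∎

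### 3.2 The Case of Polynomially Many Samples

To invert a function, we impose the target value one block at a time. Rejection sampling imposes the next block. The learner then compresses the resulting slow sampler into a fast one, so that the costs of rejection add rather than multiply.

**Fact 3.1.** *Let $\nu,U$ be distributions on a finite set, and let $F$ be a function on that set. Write $\nu_a,U_a$ for the conditional distributions given $F=a$, defined arbitrarily when this event has probability zero. Then*
$$\sum_aU(F=a)\,d_{\rm TV}(\nu_a,U_a)\le2\,d_{\rm TV}(\nu,U).$$

**Proof.** By the triangle inequality,
$$U(F=a)\,\|\nu_a-U_a\|_1\le\|\nu(F=a)\nu_a-U(F=a)U_a\|_1+|\nu(F=a)-U(F=a)|.$$
Each of the two terms on the right sums over $a$ to at most $\|\nu-U\|_1$. ∎

**Proof of Theorem 1.6, part 1.** By Theorem 1.4, there is a learner for circuits of description length $s$ whose running time is at most $(s/\varepsilon)^c$, for some integer $c$. Let $f$ be a polynomial-time function on $\{0,1\}^n$, padded to have a fixed output length. Set
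$$d=\left\lfloor\frac{\log n}{2\log(c+2)}\right\rfloor,\qquad b=\left\lceil\frac{n+5}{d}\right\rceil .$$

By averaging over random linear maps, there is a linear map $h$ to $\{0,1\}^{db}$ with the following property. For all but a $1/32$ fraction of $x$, every $x'$ with $h(f(x'))=h(f(x))$ satisfies $f(x')=f(x)$. Split $h\circ f$ into $b$-bit blocks $F_1,\dots,F_d$.

For a uniform $x$, let $y_j=F_j(x)$. The inverter can compute these values from $f(x)$. Let $U_j$ be uniform on $\{x':F_i(x')=y_i\text{ for all }i\le j\}$. This is the solution set of a circuit $C_j$ of description length $s=\mathrm{poly}(n)$. Define
$$\varepsilon_d=\frac1{32},\qquad m_j=\left(\frac s{\varepsilon_j}\right)^{c},\qquad\varepsilon_{j-1}=\frac{\varepsilon_j}{8m_j}.$$

The inverter starts with the uniform distribution $\nu_0=U_0$. For $j=1,\dots,d$, it does the following.

1. It draws $m_j$ samples from $\nu_{j-1}$ conditioned on $F_j=y_j$, by rejection. It allows $2^b/\varepsilon_{j-1}^2$ attempts per sample, and uses an arbitrary string if all attempts fail.
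2. It runs the learner on $C_j$ and these samples, with error parameter $\varepsilon_j$. This gives a circuit that samples a distribution $\nu_j$.

At the end it outputs a sample from $\nu_d$.

Let $e_j=\mathbb E\,[d_{\rm TV}(\nu_j,U_j)]$. We show by induction that $e_j\le2\varepsilon_j$, starting from $e_0=0$. Given $y_1,\dots,y_{j-1}$, the block $y_j$ is independent of $\nu_{j-1}$ and is distributed as $F_j$ under $U_{j-1}$. By Fact 3.1, the conditioned distribution in Step 1 is at expected distance at most $2e_{j-1}$ from $U_j$.

The values $a$ with $\nu_{j-1}(F_j=a)<\varepsilon_{j-1}2^{-b}$ have total mass at most $\varepsilon_{j-1}$ under $\nu_{j-1}$. So $y_j$ is such a value with probability at most $\varepsilon_{j-1}+e_{j-1}$. For any other value, all attempts at a given sample fail with probability at most $\exp(-1/\varepsilon_{j-1})\le\varepsilon_{j-1}$. Summing these errors over the $m_j$ samples gives
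$$e_j\le\varepsilon_j+m_j(3e_{j-1}+2\varepsilon_{j-1})\le\varepsilon_j+8m_j\varepsilon_{j-1}=2\varepsilon_j .$$
The output is therefore a preimage of $f(x)$ with probability at least $1-2/32-1/32>0.9$.

For the running time, note that $\log(s/\varepsilon_{j-1})\le(c+2)\log(s/\varepsilon_j)$ and $(c+2)^d\le\sqrt n$. Thus every $1/\varepsilon_j$, every $m_j$, and the size of every learned circuit is at most $2^{O(\sqrt n\log n)}$. The total cost is $2^{b+O(\sqrt n\log n)}=2^{O(n/\log n)}$. ∎

**Proof of Theorem 1.6, part 2.** Let $C$ be the verification circuit for a public key, with $n$-bit messages. Since signatures are unique, a signed random message is a uniform element of $S_C$. A forger can therefore use $\mathrm{Lift}$ to produce the training set for $H(C)$ with negligible error.

A sample from $\mu_{H(C)}$ decodes to a valid signature on a message that the forger has not seen, with probability $1-o(1)$. So a learner with error $\varepsilon$ yields a forgery with probability at least $1-\varepsilon-o(1)$. Fixing the random strings by averaging gives a polynomial-size forger. ∎

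## 4 Learning to Sample from Linearly Many Samples

We now prove Theorem 1.7. As before, we reduce to uniform distributions on sets.

**Proof Overview.** A random linear hash cuts the set into cells of polynomial size. To sample, it suffices to list most of the elements of a random cell. Each training sample supplies a random cell together with one of its elements.

A heuristic for $\Sigma_2^p$ may fail on every input that mentions our particular $g$, so we never show $g$ to it. We show it only hash values and parities, and ask whether *some* description explains them. True parities of $J$ elements have such an explanation. Random bits do not, once $J$ is about $|g|/\log|g|$.

Now replace the random bits by true parities, one element at a time. The acceptance probability of the heuristic must rise. An element that raises it noticeably can be recovered by the Goldreich–Levin algorithm. Hence fewer than $J$ elements in the training sequence can fail to be recovered from their predecessors.

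**Parameters.** Let $s=|g|\ge2$ and $\varepsilon\le1/4$. Let $\Gamma$ be the least power of two that is at least $s/\varepsilon$, and set
$$J=\lceil s/\log\Gamma\rceil+1,\qquad M=\lceil J/\varepsilon\rceil=O\!\left(\frac{s}{\varepsilon\log s}\right).$$
Let $B$ be the least power of two that is at least $(M/\varepsilon)^2$, and let $q=\lceil\log(MB\Gamma)\rceil$. Both $B$ and $2^q$ are $\mathrm{poly}(s/\varepsilon)$.

For each $g'\in\{0,1\}^s$, encode
$$S_{g'}=\{(x,j,u):0\le j<w(g',x),\ u\in[B]\}$$
as a subset of $\{0,1\}^n$, where $n$ depends only on $s$ and $\varepsilon$. Malformed descriptions give the empty set. Put $S=S_g$, so that $|S|\ge B$. Samples from $\mu_g$ extend to uniform samples from $S$, and it suffices to learn to sample from $S$.

For $0\le\ell\le n$, a *query* is a pair $r=(A,v)\in\mathbb F_2^{\ell\times n}\times\mathbb F_2^\ell$. Its *cell* is $S_{g'}(r)=\{x\in S_{g'}:Ax=v\}$. To *plant* $x$ means to choose $A$ uniformly and form the query $(A,Ax)$.

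**The test.** Consider inputs consisting of the parameters in unary, queries $\bar r=(r_1,\dots,r_M)$, matrices $W_1,\dots,W_J\in\mathbb F_2^{q\times n}$, and vectors $b_1,\dots,b_J\in\mathbb F_2^q$. Such an input belongs to the language $\mathcal L$ if there exist $g'\in\{0,1\}^s$, indices $i_1,\dots,i_J\in[M]$, and strings $z_1,\dots,z_J$ such that for every $j$,
$$z_j\in S_{g'}(r_{i_j}),\qquad|S_{g'}(r_{i_j})|\le B,\qquad W_jz_j=b_j .$$
The middle condition is a $\mathsf{coNP}$ statement, so $\mathcal L\in\Sigma_2^p$. For fixed queries and matrices, at most $2^s(MB)^J$ tuples $(b_j)$ give a member of $\mathcal L$. Hence a uniformly random input with these parameters belongs to $\mathcal L$ with probability at most $2^s\Gamma^{-J}\le\varepsilon$.

By the definition of $\mathsf{AvgBPP}$ [BT06], there is a randomized algorithm for $\mathcal L$ with answers yes, no and $\bot$, running in time $\mathrm{poly}(s/\varepsilon)$. On every input it gives the wrong answer with probability at most $1/4$. On all but an $\varepsilon$ fraction of inputs it answers $\bot$ with probability less than $1/4$. Run it $O(\log(1/\varepsilon))$ times, and reject if more than $3/8$ of the answers are no. The resulting test $\mathcal T\in\{0,1\}$ satisfies
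$$\Pr[\mathcal T=1]\ge1-\varepsilon\ \text{ on every member of }\mathcal L,\qquad\Pr[\mathcal T=1]\le3\varepsilon\ \text{ on a uniform input.}\tag{1}$$

For fixed $\bar r$ and a sequence $\Lambda=(z_1,\dots,z_t)$ with $t\le J$, let $p(\Lambda)$ be the acceptance probability of $\mathcal T$ in the following experiment. All $W_j$ are uniform, $b_j=W_jz_j$ for $j\le t$, and $b_j$ is uniform for $j>t$. We write $\Lambda x$ for $\Lambda$ with $x$ appended.

**Lemma 4.1.** *There is a $\mathrm{poly}(s/\varepsilon)$-time randomized procedure $\mathrm{List}(\bar r,\Lambda)$ that outputs at most $B'=\mathrm{poly}(s/\varepsilon)$ strings. If $|\Lambda|<J$, then with probability at least $1-\varepsilon/M$ its output contains every $x$ with*
$$p(\Lambda x)-p(\Lambda)\ge\frac1{2J}.$$

For $|\Lambda|\ge J$ we let $\mathrm{List}$ return the empty set. We can now state the learner.

> **Algorithm 1.**
>
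> **Input:** $g$, $\varepsilon$, and independent uniform samples $x_1,\dots,x_M\in S$.
>
> **Output:** a sampling circuit.
>
> $\mathrm{Find}_\ell(r)$:
>
> 1. Choose $i\in[M]$ uniformly. Set $r_i=r$, and for each $j\ne i$ obtain $r_j$ by planting $x_j$.
> 2. Start with $\Lambda$ empty. For $j=1,\dots,i-1$, append $x_j$ to $\Lambda$ if $x_j\notin\mathrm{List}(\bar r,\Lambda)$.
> 3. Return $\mathrm{List}(\bar r,\Lambda)\cap S(r)$.
>
> $\mathrm{Learn}$:
>
> 1. For each $\ell$, estimate $a_\ell=\mathbb E\,|\mathrm{Find}_\ell(r)|$, for uniform $r$, by repeated runs on the same training set. Use enough runs that all estimates $\hat a_\ell$ are within $\varepsilon$, except with probability $\varepsilon$.
> 2. Among the $\ell$ with $\hat a_\ell\ge1$, choose one that maximizes $2^\ell\hat a_\ell$. If there is none, output any circuit.
> 3. Output the circuit that makes $O(B'\log(1/\varepsilon))$ trials and returns the result of the first successful one. A trial draws $r$ and $j\in[B']$ uniformly, and succeeds with the $j$th element of $\mathrm{Find}_\ell(r)$ if there is one.

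For a fixed training set, let $\rho_\ell(x)$ be the probability that $x\in\mathrm{Find}_\ell(r)$ when $r$ is obtained by planting $x$. Let $\bar\rho_\ell$ be its average over $x\in S$. Let $\ell^*$ be the integer with $B/4\le|S|2^{-\ell^*}<B/2$. The learner does not know $\ell^*$.

**Lemma 4.2.** *Over the choice of the training set, $\mathbb E[\bar\rho_{\ell^*}]\ge1-16\varepsilon$.*

We first deduce the theorem from the two lemmas, which are proved in Section 4.1.

**Theorem 4.3** (Theorem 1.7, restated). *Algorithm 1 uses $M$ samples, runs in time $\mathrm{poly}(s/\varepsilon)$, and has error at most $36\varepsilon$.*

**Proof.** The resource bounds are immediate. For uniform $r=(A,v)$ and $x\in S$, the event $v=Ax$ has probability $2^{-\ell}$, and conditioned on it $r$ is a planted query. Therefore
$$\Pr[x\in\mathrm{Find}_\ell(r)]=2^{-\ell}\rho_\ell(x),\qquad2^\ell a_\ell=|S|\,\bar\rho_\ell .$$
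A successful trial thus returns $x$ with probability proportional to $\rho_\ell(x)$. This probability is at least $\rho_\ell(x)/|S|$, because $\bar\rho_\ell\le1$. It follows that a successful trial is within distance $1-\bar\rho_\ell$ of uniform on $S$.

Suppose that the estimates are accurate and that $\bar\rho_{\ell^*}\ge1/2$. Then $a_{\ell^*}\ge B/8\ge2$, so $\ell^*$ is eligible in Step 2. Every eligible $\ell$ has $a_\ell=(1\pm\varepsilon)\hat a_\ell$. Hence the chosen $\ell$ satisfies
$$\bar\rho_\ell\ge\frac{1-\varepsilon}{1+\varepsilon}\,\bar\rho_{\ell^*}\ge\bar\rho_{\ell^*}-2\varepsilon .$$
Each trial succeeds with probability $a_\ell/B'\ge3/(4B')$, so all trials fail with probability at most $\varepsilon$. The error is then at most $1-\bar\rho_{\ell^*}+3\varepsilon$.

If instead $\bar\rho_{\ell^*}<1/2$, the error is at most $1\le2(1-\bar\rho_{\ell^*})$. Including the chance of an inaccurate estimate, the expected error is at most $2\,\mathbb E[1-\bar\rho_{\ell^*}]+4\varepsilon\le36\varepsilon$. ∎

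### 4.1 Proofs of Lemmas 4.1 and 4.2

#### 4.1.1 Recovery by List Decoding

We use the Goldreich–Levin theorem [GL89] in the following form. Given query access to $h:\{0,1\}^d\to\{\pm1\}$, one can find in time $\mathrm{poly}(d,1/\theta,\log(1/\alpha))$ a list of $O(1/\theta^2)$ characters that, with probability at least $1-\alpha$, includes every character whose Fourier coefficient is at least $\theta$ in absolute value.

**Proof of Lemma 4.1.** Let $t=|\Lambda|$. For $z\in\mathbb F_2^n$, define a random value in $\{-1,0,1\}$ as follows. Draw $u\in\mathbb F_2^q$ uniformly, and return $0$ if $u=0$. Otherwise, draw $W_{t+1}$ uniformly subject to $u^\top W_{t+1}=z^\top$. Draw the rest of the input to $\mathcal T$ as in the definition of $p(\Lambda)$, and return $(-1)^{u\cdot b_{t+1}}\,\mathcal T$.

Replace a returned $0$ by a random sign, and call the result $h(z,\omega)$, where $\omega$ collects all the coins. When $z$ is uniform and $u\ne0$, the matrix $W_{t+1}$ is uniform. Thus
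$$\begin{aligned}
\mathbb E_{z,\omega}\big[h(z,\omega)(-1)^{z\cdot x}\big]
&=2^{-q}\sum_{u\ne0}\mathbb E\big[\mathcal T\cdot(-1)^{u\cdot(b_{t+1}+W_{t+1}x)}\big]\\
&=\mathbb E\big[\mathcal T\cdot(\mathbf 1[b_{t+1}=W_{t+1}x]-2^{-q})\big]\\
&=2^{-q}\big(p(\Lambda x)-p(\Lambda)\big).
\end{aligned}$$
The left side is the Fourier coefficient of $h$ at $(x,0)$. Apply the Goldreich–Levin theorem with $\theta=2^{-q}/(2J)$ and $\alpha=\varepsilon/M$, and output the first component of each listed character. ∎

#### 4.1.2 The Mistake Bound

**Proof of Lemma 4.2.** Take $\ell=\ell^*$, and write $\kappa=|S|2^{-\ell}\in[B/4,B/2)$. For uniform $r$, the events $x\in S(r)$ are pairwise independent. So $|S(r)|$ has mean $\kappa$ and variance at most $\kappa$, and Chebyshev's inequality gives $\Pr[|S(r)|>B]\le2/B$.

A query obtained by planting a uniform $x\in S$ has density $|S(r)|/\kappa$ with respect to a uniform query. By the variance bound, its distance from uniform is at most $1/(2\sqrt\kappa)\le1/\sqrt B$.

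Call $\bar r$ *good* if $p(\emptyset)\le1/4$ and all $M$ cells $S(r_i)$ have size at most $B$. By (1) and Markov's inequality, a uniform $\bar r$ fails to be good with probability at most $12\varepsilon+2M/B\le13\varepsilon$. If $\bar r$ is obtained by planting $x_1,\dots,x_M$, the probability is at most $13\varepsilon+M/\sqrt B\le14\varepsilon$.

Run Step 2 of $\mathrm{Find}_\ell$ on this planted $\bar r$ through all $M$ indices. Call $j$ a *mistake* if $x_j$ is appended. Suppose that $\bar r$ is good and that all calls to $\mathrm{List}$ succeed. This happens with probability at least $1-15\varepsilon$.

We claim that there are then fewer than $J$ mistakes. Otherwise, let $\Lambda$ consist of the first $J$ of them. Each raised $p$ by less than $1/(2J)$, so
$$p(\Lambda)<\tfrac14+\tfrac12=\tfrac34 .$$
But every input in the experiment defining $p(\Lambda)$ belongs to $\mathcal L$, with $g$ and $\Lambda$ as witnesses. By (1), $p(\Lambda)\ge1-\varepsilon\ge3/4$, a contradiction.

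Consequently, a uniformly random index $i$ is a mistake with probability at most $15\varepsilon+J/M\le16\varepsilon$. The procedure $\mathrm{Find}_\ell$ does not use $x_i$ once it has chosen $i$. So the probability that $i$ is not a mistake equals the probability that $\mathrm{Find}_\ell$ recovers a new uniform element of $S$ from its planted query. This is $\mathbb E[\bar\rho_{\ell^*}]$. ∎

## A Deferred Proofs

### A.1 Proof of Lemma 2.2

Implicit constants depend only on $(\beta,\gamma,\lambda,\Delta)$.

**A quadratic encoding.** We use the standard penalty encoding of a circuit. Add dummy wires until there are exactly $k$, with values $z_1,\dots,z_k\in\{0,1\}$. Let $P$ be the sum of the following terms:

- $z_az_b-2z_az_c-2z_bz_c+3z_c$ for each gate $c=a\wedge b$;
- $(z_a+z_c-1)^2$ for each gate $c=\neg a$;
- $z_c$ for each dummy wire $c$;
- $1-z_c$ for the output wire $c$.

Each term is a nonnegative integer, and it vanishes exactly when its constraint holds. Substitute $z_v=(1+y_0y_v)/2$, where $y\in\{\pm1\}^{\{0,\dots,k\}}$. Then
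$$4P(y)=c_0-\sum_{u<v}a_{uv}y_uy_v$$
with integers $|a_{uv}|\le32k$. Each $x\in S_C$ corresponds to exactly two zeros $\pm y(x)$ of $P$, and there are no other zeros.

**Weak links.** Let $D=\mathrm{diag}(1,\lambda)$ and
$$X=D^{1/2}\begin{pmatrix}\beta&1\\1&\gamma\end{pmatrix}D^{1/2}.$$
This matrix has positive trace and negative determinant. So its eigenvalues satisfy $\theta_1>-\theta_2>0$, and its top eigenvector is positive.

A *link* is a path with $\ell$ internal vertices. Summing over the internal spins, a link whose endpoints have spins $\tau,\tau'$ contributes the weight
$$\big(D^{-1/2}X^{\ell+1}D^{-1/2}\big)_{\tau\tau'}=\theta_1^{\ell+1}\,\phi(\tau)\phi(\tau')\,\big(1+\kappa\,\psi(\tau)\psi(\tau')\big),\qquad\kappa=(\theta_2/\theta_1)^{\ell+1}.$$
Here $\phi>0$ and $\psi$ do not depend on $\ell$. The function $\psi$ is the ratio of the two eigenvectors, so $\psi(0)\ne\psi(1)$.

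Choose an odd $\ell=O(\log k)$ with $\kappa=\Theta(k^{-10})$, and put $f(\tau,\tau')=\ln(1+\kappa\psi(\tau)\psi(\tau'))$. Then
$$|f|=O(\kappa),\qquad f(1,1)+f(0,0)-2f(0,1)=\kappa(\psi(1)-\psi(0))^2+O(\kappa^2)>0 .$$
Define
$$p^\pm=\frac{q^\pm\phi(1)}{q^\pm\phi(1)+(1-q^\pm)\phi(0)},\qquad J=\tfrac12(p^+-p^-)^2\big(f(1,1)+f(0,0)-2f(0,1)\big).$$
We have $p^+>p^-$ and $J=\Theta(\kappa)$. Set $L=\lceil k/J\rceil=O(k^{11})$.

**The graph.** Take the gadget $G$ of Theorem 2.1 with $t=64k^2L$ and $\eta=k^{-3}$. Let $G_0,\dots,G_k$ be disjoint copies of it.

A *straight pair* between $G_u$ and $G_v$ consists of a link from $T_u^+$ to $T_v^+$ and a link from $T_u^-$ to $T_v^-$. A *crossed pair* consists of a link from $T_u^+$ to $T_v^-$ and a link from $T_u^-$ to $T_v^+$. For each $u<v$, add $L(32k+a_{uv})$ straight pairs and $L(32k-a_{uv})$ crossed pairs, using every terminal exactly once.

The resulting graph $H$ has maximum degree at most $\Delta$. It has $(k+1)t=O(k^{14})$ links, and its number of vertices is polynomial in $k$ and does not depend on $C$.

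**The measure.** Let
$$\tilde\mu(\sigma)\propto\mu_G(\sigma)\prod_{v\in T}\phi(\sigma_v),$$
and let $\tilde Q^y$ be $Q^y$ with $q^\pm$ replaced by $p^\pm$. Since $|T^+|=|T^-|$, the expectation of $\prod_{v\in T}\phi(\sigma_v)$ is the same under $Q^+$ and $Q^-$. Theorem 2.1 therefore gives
$$\tilde\mu(Y=y,\ \sigma_T=\tau)=\tfrac12(1\pm O(\eta))\,\tilde Q^y(\tau).\tag{2}$$

For a vector of phases $y$, define
$$\nu_y=\bigotimes_{v=0}^k\tilde\mu(\,\cdot\mid Y=y_v),\qquad r(y)=\prod_{v=0}^k2\,\tilde\mu(Y=y_v).$$
By (2), $r(y)=1\pm O(k^{-2})$. Also, the law of the terminals under $\nu_y$ has density at most $2$ with respect to $\bigotimes_v\tilde Q^{y_v}$.

Let $\Phi(\sigma)$ be the sum of $f$ over all links. After summing out the link interiors, $\mu_H$ gives a configuration $\sigma$ of the gadgets with phase vector $y$ a probability proportional to $r(y)\,\nu_y(\sigma)\,e^{\Phi(\sigma)}$.

Under $\bigotimes_v\tilde Q^{y_v}$, a straight pair contributes $b+Jy_uy_v$ to the mean of $\Phi$, and a crossed pair contributes $b-Jy_uy_v$, for a common value $b$. This follows because the mean of $f$ is bilinear in the two marginals. The mean of $\Phi$ is therefore $\Phi_0-8LJ\,P(y)$, where $\Phi_0$ does not depend on $y$.

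Let $\xi$ be the deviation of $\Phi$ from this mean. Then $\mu_H$ is proportional to
$$\mathcal M(\sigma)=r(y)\,\nu_y(\sigma)\,\exp\big(\xi-8LJ\,P(y)\big).$$
Under the product measure, $\xi$ is a sum of $O(k^{14})$ independent centered terms of size $O(k^{-10})$. So it is subgaussian with variance proxy $O(k^{-6})$, by Hoeffding's lemma. Using the density bound,
$$\mathbb E_{\nu_y}[e^{2\xi}]\le4,\qquad\nu_y(|\xi|>k^{-2})\le e^{-\Omega(k^2)}.\tag{3}$$

**Decoding.** Let $\hat y_v=+1$ if $T_v^+$ contains more ones than $T_v^-$, and let $\hat y_v=-1$ otherwise. Since $t\ge k^2$, Hoeffding's inequality gives $\nu_y(\hat y\ne y)\le e^{-\Omega(k^2)}$. Define $\mathrm{Dec}(\sigma)=x$ if $\hat y=\pm y(x)$, and $\mathrm{Dec}(\sigma)=\bot$ if $P(\hat y)>0$.

Call $\sigma$ *typical* if $P(y)=0$, $\hat y=y$ and $|\xi|\le k^{-2}$. We estimate the $\mathcal M$-mass of each phase vector $y$.

- If $P(y)=0$, its typical configurations have mass $1\pm O(k^{-2})$. Its other configurations have mass $e^{-\Omega(k^2)}$, by (3) and Cauchy–Schwarz.
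- If $P(y)\ge1$, its total mass is $O(e^{-8k})$, by (3) and $LJ\ge k$.

There are $2^{k+1}$ phase vectors. Hence all atypical configurations together have mass at most $e^{-6k}$. For each $x\in S_C$, the typical configurations that decode to $x$ have mass $2\pm O(k^{-2})$. This proves the first property.

**Lifting.** The random string given to $\mathrm{Lift}$ contains, for each $v$, an independent sample from $\tilde\mu(\,\cdot\mid Y=+1)$ and one from $\tilde\mu(\,\cdot\mid Y=-1)$. On input $x$, the procedure does the following.

1. It chooses $y\in\{\pm y(x)\}$ uniformly and assembles $\sigma\sim\nu_y$ from these samples.
2. It fails if $\sigma$ is not typical. Otherwise it continues with probability $r(y)e^{\xi}/2$, and fails with the remaining probability.
3. It samples the link interiors from their conditional distribution, by dynamic programming along each path.

The success probability is $1/2\pm O(k^{-2})$. If $x$ is uniform on $S'$, then the output conditioned on success has law proportional to $\mathcal M$ on the typical configurations that decode into $S'$. These configurations have mass at least $1$, while the atypical ones have mass at most $e^{-6k}$. So this law is within $e^{-6k}$ of $\mu_H(\,\cdot\mid\mathrm{Dec}\in S')$.

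The advice consists of the gadget, the integers $\ell$ and $L$, and the numbers $\tilde\mu(Y=\pm1)$, $f(\tau,\tau')$, $b$ and $J$, each to $\mathrm{poly}(k)$ bits. It depends only on $k$. Rounding errors can be made smaller than $2^{-2k}$. They affect the test $|\xi|\le k^{-2}$ only on configurations with $|\xi|>k^{-2}/2$, whose total mass is $e^{-\Omega(k^2)}$ as in (3). This proves the second property. ∎
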